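# Hereditariness in the non-Abelian KdV Bäcklund chart from one Jacobi identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carillo, Lo Schiavo and Schiebold linked six operator-valued equations of KdV type by Bäcklund transformations. They showed that the six recursion operators are hereditary, so that the links extend to hierarchies of commuting flows. We give a short, self-contained proof. Up to a factor 4, the KdV recursion operator is right multiplication by $L=\partial^2+U$ modulo commutators with $L$. By the Jacobi identity its torsion is such a commutator, and a comparison of orders shows that it is zero. The same description of the operator yields the factorization from which the rest of the chart follows.

## 1. Previous results and what is new

The theorem below is the main result of [1]. It combines the chart (4.1), Theorems 3.1 and 4.7, Proposition 5.1 and Corollary 5.2 of that paper. The proof in [1] imports three things:

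* the hereditariness of the non-Abelian KdV recursion operator $\Phi$, which is the main result of a separate paper by Schiebold [2];
* the factorization of $\Phi$ under the Miura map [4];
* general theorems of Fuchssteiner and Fokas [5, 6, 7].

The difficulty lies in the first item. Both [1] and its sequel [3] stress that direct verification is hard in the noncommutative case, and both rely on [2].

There is also a Hamiltonian route. One constructs a compatible pair of Poisson structures, one of them nonlocal, by Dirac reduction of the noncommutative Adler–Gelfand–Dickey structures [8]. One then uses the theorem that the ratio of a compatible pair is hereditary [7]. These are the two routes I know.

**What is new** is the proof, chiefly Proposition 2. It derives the hereditariness of $\Phi$ from a three-line computation in which $D^{-1}$ never appears. It needs no Poisson structure, trace, integration by parts or spectral theory. The Miura factorization comes from the same starting identity, and the five links are then checked in one table. The complete proof, Sections 3–5, quotes nothing beyond elementary facts about linear ordinary differential equations.

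**Borrowed ideas.** The starting identity (2) is the recursion relation of Gürses, Karasu and Sokolov [9, §2.1], who trace it to Symes and Adler and use it to *compute* recursion operators. Related connections between Lax operators and hereditary operators appear in [10, 11], and the idea of obtaining a hereditary operator by reducing a simpler one appears in [12]. The conjugation $\kappa$ and the pattern "$AB$ versus $BA$" in Section 4 come from [1, 4]. Lemmas 3 and 4 are the classical arguments of [5, 6]. Everything the proof needs from these sources is proved below.

## 2. Setting and statement

Let $\mathfrak A$ be a unital Banach algebra, for example the bounded operators on a Banach space. Let $\mathcal S$ be the algebra of smooth functions $(-\infty,b]\to\mathfrak A$ that decay rapidly at $-\infty$, together with all derivatives. Then $D=d/dx$ is bijective on $\mathcal S$, with $D^{-1}=\int_{-\infty}^x$. The endpoint $b$ is arbitrary, so the results hold on the whole line with no condition at $+\infty$. In particular they cover the Schwartz functions of [1]. Section 6 removes the condition on the fields at $-\infty$.

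If $M$ is a sum of left and right multiplications by elements of $\mathcal S$, then $\|M\|$ is integrable. By Picard iteration, for $f\in\mathcal S$ and $c\in\mathfrak A$ the equation $y_x+My=f$ has a unique solution in $c+\mathcal S$, and it depends smoothly on parameters. In particular, $D+M$ is bijective on $\mathcal S$.

Write $A_TX=\{T,X\}=TX+XT$ and $C_TX=[T,X]$. We write $Z$ for the field called $\widetilde V$ in [1]. The six equations are

$$
\begin{aligned}
W_t&=W_{xxx}+3W_x^2, & U_t&=U_{xxx}+3\{U,U_x\},\\
V_t&=V_{xxx}-3\{V^2,V_x\}, & Z_t&=Z_{xxx}+3[Z,Z_{xx}]-6ZZ_xZ,\\
S_t&=\Big(S\big((S^{-1}S_x)_x-\tfrac12(S^{-1}S_x)^2\big)\Big)_x,\quad & \phi_t&=\phi_x\{\phi;x\},
\end{aligned}
$$

where $\{\phi;x\}=(\phi_x^{-1}\phi_{xx})_x-\frac12(\phi_x^{-1}\phi_{xx})^2$.

Fix invertible $S_0,G_0\in\mathfrak A$. The fields $W,U,V,Z$ range over $\mathcal S$. The field $S$ ranges over the pointwise invertible elements of $S_0+\mathcal S$, and $\phi$ over their primitives. The tangent space is $\mathcal S$ in each case, except for $\phi$, where it is $\mathfrak A+\mathcal S$.

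The five **links** $\phi\to S\to Z\to V\to U\leftarrow W$ are the maps

$$
S=\phi_x,\qquad Z=\tfrac12S^{-1}S_x,\qquad V=GZG^{-1},\qquad U=-V_x-V^2,\qquad U=W_x .
$$

Here $G\in G_0+\mathcal S$ is the solution of $G_x=GZ$. It is pointwise invertible and also satisfies $G_x=VG$.

With $\mathbb D=D+C_Z$, the recursion operators of $W,U,V,Z,S,\phi$ are, in this order,

$$
\begin{aligned}
\hat\Psi&=D^2+A_{W_x}+D^{-1}A_{W_x}D+D^{-1}C_{W_x}D^{-1}C_{W_x},\\
\Phi&=D^2+2A_U+A_{U_x}D^{-1}+C_UD^{-1}C_UD^{-1},\\
\Psi&=(D-C_VD^{-1}C_V)(D-A_VD^{-1}A_V),\\
\widetilde\Psi&=(\mathbb D+C_Z)(\mathbb D-A_Z)\mathbb D^{-1}(\mathbb D+A_Z)(\mathbb D-C_Z)\mathbb D^{-1},\\
\chi&=S(\mathbb D-A_Z\mathbb D^{-1}A_Z)(\mathbb D-C_Z\mathbb D^{-1}C_Z)S^{-1},\\
\Upsilon&=S\,\mathbb D^{-1}(\mathbb D-A_Z)(\mathbb D-C_Z\mathbb D^{-1}C_Z)(\mathbb D+A_Z)S^{-1}.
\end{aligned}
$$

In the last two lines $S^{\pm1}$ acts by left multiplication, and $S,Z$ are expressed through the links. Each operator maps its tangent space into $\mathcal S$.

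A prime denotes the directional derivative with respect to the field. An operator $R=R(u)$ is **hereditary** if

$$
H_R(X,Y)=R'[RX]Y-R\,R'[X]Y
$$

is symmetric in the tangent vectors $X,Y$. It is a **strong symmetry** of $u_t=K(u)$ if

$$
\mathcal L_KR:=R'[K]-K'R+RK'=0 .
$$

**Theorem.** *Let $u$ be any of the six fields, let $R$ be its operator, and put $K_n=R^nu_x$ for $n\ge0$.*

1. *The equation for $u$ listed above is $u_t=K_1$.*
2. *Each link $F\colon u\mapsto\bar u$ satisfies $F'R=\bar RF'$ and $F'K_n=\bar K_n$, where bars refer to the target field. Thus it maps solutions of $u_t=K_n$ to solutions of $\bar u_t=\bar K_n$.*
3. *$R$ is hereditary.*
4. *$R$ is a strong symmetry of every equation $u_t=K_n$, and the vector fields $K_n$ commute pairwise.*

## 3. The KdV operator is hereditary

In this section products are compositions of differential operators. Functions are operators of order zero, and $\partial f=f\partial+f_x$. Put

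$$
L=\partial^2+U,\qquad N=\tfrac14\Phi .
$$

Let $\mathcal D$ be the algebra of differential operators with all coefficients in $\mathcal S$. Write $E_1\equiv E_2$ if $E_1-E_2=[Q,L]$ for some $Q\in\mathcal D$. Since $[Q,L]L=[QL,L]$, congruences may be multiplied on the right by $L$. Moreover,

$$
Q\in\mathcal D\ \text{ and }\ [Q,L]\in\mathcal S\quad\Longrightarrow\quad Q=0. \tag{1}
$$

Indeed, if $Q$ has leading term $r\partial^k$ with $r\ne0$, then $r_x\neq0$. So $[Q,L]$ has leading term $-2r_x\partial^{k+1}$, which has positive order.

**Lemma 1.** *For $X\in\mathcal S$, define $P_X=p\partial+q\in\mathcal D$ by $2p_x=X$ and $2q_x=-p_{xx}-[U,p]$. Then*

$$
NX=XL+[P_X,L]. \tag{2}
$$

*In particular, $NX\equiv XL$.*

*Proof.* The right side equals

$$
(X-2p_x)\partial^2-\big(p_{xx}+2q_x+[U,p]\big)\partial+\big(XU+pU_x-q_{xx}-[U,q]\big).
$$

The first two coefficients vanish. Substituting $X=2p_x$ and $q=-\frac12(p_x+D^{-1}C_Up)$ in the third gives

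$$
\tfrac12\big(p_{xxx}+2\{U,p_x\}+\{U_x,p\}+C_UD^{-1}C_Up\big)=\tfrac12\Phi p_x=NX.\qquad\square
$$

**Proposition 2.** *$\Phi$ is hereditary.*

*Proof.* Differentiate $NY=YL+[P_Y,L]$ in a direction $T\in\mathcal S$. Since $L'[T]=T$ and $P_Y'[T]\in\mathcal D$, we get

$$
N'[T]Y\equiv YT+[P_Y,T].
$$

Use this with $T=NX$ and with $T=X$, and apply (2):

$$
\begin{aligned}
H_N(X,Y)&\equiv Y\big(XL+[P_X,L]\big)+\big[P_Y,\;XL+[P_X,L]\big]-\big(YX+[P_Y,X]\big)L\\
&=Y[P_X,L]+X[P_Y,L]+[P_Y,[P_X,L]].
\end{aligned}
$$

The sum of the first two terms is symmetric in $X,Y$. By the Jacobi identity,

$$
H_N(X,Y)-H_N(Y,X)\equiv\big[[P_Y,P_X],L\big]\equiv0 .
$$

The left side lies in $\mathcal S$, so it vanishes by (1). Finally, $H_\Phi=16H_N$. $\square$

This section used only that $D$ is a bijective derivation of the associative algebra $\mathcal S$. It therefore also applies in formal settings where $D^{-1}$ is a two-sided inverse.

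## 4. The chart: proof of parts 1 and 2

Put $A_\pm=D\pm A_V$ and $C_\pm=D\pm C_V$, and let

$$
\alpha=D-A_VD^{-1}A_V=A_\pm D^{-1}A_\mp,\qquad
\gamma=D-C_VD^{-1}C_V=C_\pm D^{-1}C_\mp .
$$

**The Miura factorization.** Let $U=-V_x-V^2$, so that $L=(\partial+V)(\partial-V)$. Take an invertible $G$ with $G_x=VG$. For any function $f$ we have $L(fG)=(A_+C_-f)G$, and in particular $L(G)=0$. Apply both sides of (2) to the function $G$. Since $P_X(G)=(pV+q)G$, this gives

$$
NX=-A_+C_-(pV+q). \tag{3}
$$

Expanding, and then using the definition of $q$, we find

$$
C_+A_-p=p_{xx}+[U,p]-2(pV)_x=-2(pV+q)_x .
$$

As $p=\frac12D^{-1}X$, it follows that

$$
\Phi=A_+\gamma A_-D^{-1}. \tag{4}
$$

**Two changes of frame.** Define $\kappa T=G^{-1}TG$ and $\sigma T=S\,\kappa T$. Then $\kappa V=Z$, and the product rule gives

$$
\mathbb D\kappa=\kappa D,\qquad A_Z\kappa=\kappa A_V,\qquad C_Z\kappa=\kappa C_V,\qquad D\sigma=\sigma A_+ .
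$$

The last identity uses $(Sf)_x=S(f_x+2Zf)=S(\mathbb D+A_Z)f$. The definitions of the other five operators now read

$$
\begin{gathered}
\hat\Psi=D^{-1}\Phi D,\qquad \Psi=\gamma\alpha,\qquad \widetilde\Psi=\kappa\,C_+\alpha C_-D^{-1}\kappa^{-1},\\
\chi=\sigma\,\alpha\gamma\,\sigma^{-1},\qquad \Upsilon=\sigma\,D^{-1}A_-\gamma A_+\,\sigma^{-1}.
\end{gathered}\tag{5}
$$

**The links.** Vary $V=G_xG^{-1}$, $Z=G^{-1}G_x$ and $2Z=S^{-1}S_x$, and put $g=(\delta G)G^{-1}$. We get

$$
\delta V=C_-g,\qquad \delta Z=\kappa Dg,\qquad 2\,\delta Z=(\mathbb D+C_Z)(S^{-1}\delta S)=\kappa C_+\sigma^{-1}\delta S .
$$

This gives the two entries of the middle column below that are not immediate. The last column defines an operator $B$.

| link | $F'$ | $B$ |
|---|---|---|
| $W\to U$ | $D$ | $D^{-1}\Phi$ |
| $V\to U$ | $-A_+$ | $-\gamma A_-D^{-1}$ |
| $Z\to V$ | $C_-D^{-1}\kappa^{-1}$ | $\kappa C_+\alpha$ |
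| $S\to Z$ | $\frac12\kappa C_+\sigma^{-1}$ | $2\sigma\alpha C_-D^{-1}\kappa^{-1}$ |
| $\phi\to S$ | $D=\sigma A_+\sigma^{-1}$ | $\sigma D^{-1}A_-\gamma\sigma^{-1}$ |

By (4) and (5), in every row $R=BF'$ and $\bar R=F'B$. Hence $F'R=\bar RF'$. Each $F'$ is also bijective on $\mathcal S$, being a product of bijections.

Next, $F'u_x=\bar u_x$. For the four local links this is the chain rule. For $Z\to V$ we have $Z_x=\mathbb DZ=\kappa V_x$, so $F'Z_x=C_-V=V_x$. Therefore $F'K_n=\bar K_n$ for all $n$, which proves part 2.

**The first flows.** Directly,

$$
\Phi U_x=U_{xxx}+3\{U,U_x\}=(U_{xx}+3U^2)_x ,
$$

which gives the equations for $U$ and $W$. For $V$, $Z$ and $\phi$ we use $\alpha V_x=V_{xx}-2V^3$, $[V,V_{xx}]=[V,V_x]_x$, $\sigma^{-1}\phi_x=1$ and $\gamma A_+1=2V_x$. Then (5) gives

$$
\begin{aligned}
\Psi V_x&=(V_{xx}-2V^3)_x-[V,[V,V_x]]=V_{xxx}-3\{V^2,V_x\},\\
\widetilde\Psi Z_x&=\kappa C_+\alpha V_x=(D+2C_Z)\big(Z_{xx}+[Z,Z_x]-2Z^3\big)=Z_{xxx}+3[Z,Z_{xx}]-6ZZ_xZ,\\
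\Upsilon\phi_x&=2\sigma(V_x-V^2)=2S(Z_x-Z^2)=\phi_x\{\phi;x\}.
\end{aligned}
$$

Finally, $\chi S_x=D\Upsilon\phi_x$ gives the equation for $S$. This proves part 1.

## 5. Proof of parts 3 and 4

**Lemma 3.** *If the operator $\bar R$ at the target of a link is hereditary, so is the operator $R$ at its source.*

*Proof.* Differentiating $F'RY=\bar RF'Y$ in a direction $T$ gives

$$
F'R'[T]Y=\bar R'[F'T]F'Y+\bar RF''(T,Y)-F''(T,RY).
$$

Take $T=RX$, and subtract $\bar R$ applied to the case $T=X$:

$$
\begin{aligned}
F'H_R(X,Y)={}&H_{\bar R}(F'X,F'Y)-F''(RX,RY)\\
&+\bar R\big(F''(RX,Y)+F''(X,RY)\big)-\bar R^2F''(X,Y).
\end{aligned}
$$

The right side is symmetric in $X,Y$. Since $H_R$ takes values in $\mathcal S$, where $F'$ is injective, $H_R$ is symmetric. $\square$

From every field a chain of links leads to $U$. So Proposition 2 and Lemma 3 prove part 3.

**Lemma 4.** *If $R$ is hereditary and $\mathcal L_KR=0$, then $\mathcal L_{RK}R=0$.*

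*Proof.* From $(RK)'Y=R'[Y]K+RK'Y$ we get

$$
(\mathcal L_{RK}R-R\,\mathcal L_KR)Y=H_R(K,Y)-H_R(Y,K)=0.\qquad\square
$$

For $K_0=u_x$, the condition $\mathcal L_{K_0}R=0$ reads $R'[u_x]=DR-RD$. This identity holds for $D$ and for left and right multiplication by local functions of $u$ with no explicit $x$. It is preserved by sums, products and inverses, so it holds for all six operators. Lemma 4 now gives $\mathcal L_{K_n}R=0$ for every $n$.

Let $[\![K,Y]\!]=Y'K-K'Y$ be the bracket of vector fields. The equation $\mathcal L_KR=0$ says that $[\![K,RY]\!]=R[\![K,Y]\!]$ for every $Y$. Applying this in each argument,

$$
[\![K_m,K_n]\!]=R^n[\![K_m,K_0]\!]=R^{m+n}[\![K_0,K_0]\!]=0 .
$$

This proves part 4 and completes the proof of the theorem. $\blacksquare$

## 6. Complements

Nothing in this section is needed for the theorem.

### 6.1. The flows are local

Let $L^{1/2}=\partial+\frac12U\partial^{-1}+\cdots$ be the usual formal square root. Its lower coefficients are differential polynomials in $U$ without constant term. Let $B_n$ be the differential part of $L^{n+1/2}$. The differential operator

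$$
X_n=[B_n,L]=[B_n-L^{n+1/2},L]
$$

has order at most zero, so it is a function, and $X_0=U_x$.

With $Q_n=B_{n+1}-B_nL\in\mathcal D$ we have $X_{n+1}=X_nL+[Q_n,L]$. By (1) and (2), $Q_n=P_{X_n}$ and $X_{n+1}=NX_n$. So the coefficients $p_n,q_n$ of $P_{X_n}$ are differential polynomials in $U$. Put $g_n=4^{n+1}(p_nV+q_n)$. Part 2 and (3) give

$$
K_n^U=4^nX_n,\qquad K_n^W=2\cdot4^np_n,\qquad K_{n+1}^V=C_-g_n,\qquad K^Z_{n+1}=\kappa Dg_n .
$$

Now put $U^-=V_x-V^2$. Formula (4) with $-V$ in place of $V$ shows that $\sigma^{-1}\Upsilon\sigma=D^{-1}\Phi(U^-)D$. Since $K_1^\phi=2\sigma U^-$, we obtain

$$
K^\phi_{n+1}=4^{n+1}\sigma\,p_n(U^-),\qquad K^S_{n+1}=DK^\phi_{n+1}.
$$

Finally, $\kappa$ is multiplicative and $\kappa D^kV=\mathbb D^kZ$. Hence every $K_n$ is a polynomial in its own field and the derivatives of that field, with $S^{-1}$ or $\phi_x^{-1}$ also allowed for $S$ and $\phi$.

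### 6.2. Arbitrary smooth fields

On a compact interval $[a,b]$, any smooth field (with $S$, $\phi_x$ and $G$ invertible) agrees with a field as in Section 2, for suitable $S_0$ and $G_0$. So the local flows of §6.1 commute, and correspond under the four local links, with no boundary conditions. For the remaining link, both flows are induced by $G_t=g_nG$.

The hereditary and strong symmetry identities also hold at every smooth field, for directions $X,Y$ that vanish on some half-line $(-\infty,a]$. Here the inverses are defined by zero initial data. Indeed, every term then vanishes to the left of $a$ and depends only on the field on $[a,b]$.

### 6.3. Higher-order Lax operators

Let $L=\partial^m+\sum_{j\le m-2}U_j\partial^j$ with $m\ge2$ and $U_j\in\mathcal S$. Let $\mathcal T\subset\mathcal D$ consist of the operators of order at most $m-2$. The leading term of $[r\partial^k,L]$ is $-mr_x\partial^{k+m-1}$, so $\mathcal D=\mathcal T\oplus[\mathcal D,L]$.

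For $X\in\mathcal T$, define $NX$ as the $\mathcal T$-component of $XL$. The proof of Proposition 2 applies verbatim, with $\mathcal T$ in place of $\mathcal S$. Thus the recursion operators of all these non-Abelian Gelfand–Dickey hierarchies are hereditary.

### 6.4. Möbius invariance

For completeness we also recover the independent Theorem 4.2 of [1], using the classical expansion behind the Schwarzian derivative. Write the equation for $\phi$ as

$$
\phi_x^{-1}\phi_t\phi_x^{-1}=\{\phi;x\}\phi_x^{-1}.
$$

With $\Delta=\phi(x+s)-\phi(x)$, the right side is $-6$ times the coefficient of $s$ in the formal expansion of $\Delta^{-1}$.

Under $\phi\mapsto a\phi b+c$, with constants $a,b,c\in\mathfrak A$ and $a,b$ invertible, both sides transform by $T\mapsto b^{-1}Ta^{-1}$. Under $\phi\mapsto\phi^{-1}$ we have $\Delta^{-1}\mapsto-\phi\Delta^{-1}\phi-\phi$, so both sides transform by $T\mapsto-\phi T\phi$. The equation is therefore invariant under the composites

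$$
\begin{aligned}
(\phi a+b)^{-1}(\phi c+d)&=(\phi a+b)^{-1}(d-ba^{-1}c)+a^{-1}c,\\
(c\phi+d)(a\phi+b)^{-1}&=(d-ca^{-1}b)(a\phi+b)^{-1}+ca^{-1},
\end{aligned}
$$

wherever they are defined. The first requires $a$ and $d-ba^{-1}c$ to be invertible, and the second requires $a$ and $d-ca^{-1}b$ to be invertible. In [1] the first condition is stated for both maps.
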